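\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\widehat{\mathbb{G}}_m}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the $p$-adic Manin--Mumford theorem for formal tori}
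\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Serban says that the torsion points on a closed formal subscheme of $\Gm^n$ fill out finitely many torsion translates of formal subtori, and that all other torsion points stay a bounded distance away from it. We give a short proof. It is a single induction on $n$, in which an ideal is replaced by the ideal generated by its coefficients with respect to one variable. The argument gives a formula for the bound and applies equally to powers of a Lubin--Tate group.
\end{abstract}

\maketitle

\section{Introduction}

By Raynaud's solution \cite{Ray83} of the Manin--Mumford conjecture, a curve of genus at least two over a number field meets the torsion subgroup of its Jacobian in a finite set. The multiplicative analogue is older. It is due to Ihara, Serre and Tate and was recorded by Lang \cite{Lan65}: an irreducible curve in $\mathbb{G}_m^2$ through infinitely many torsion points is a torsion translate of a subtorus.

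If only roots of unity of $p$-power order are allowed, the equation of the curve may be a power series. Let $F$ be a complete discretely valued subfield of $\CC_p$, for instance a finite extension of $\QQ_p$, with ring of integers $\cO_F$ and uniformizer $\pi$. Let $\cS=\{\zeta-1 : \zeta\in\mu_{p^\infty}\}$ be the set of torsion points of the formal multiplicative group $\Gm$.

\begin{proposition}[{\cite[Proposition 1.2]{Ser18}}]\label{prop:two}
Suppose that $\phi\in\cO_F[[X,Y]]$ is irreducible, that $\phi(0,0)=0$, and that $\phi$ has infinitely many zeros in $\cS^2$. Then, up to a unit and the exchange of $X$ and $Y$, it equals $(1+X)^m-(1+Y)$ for some $m\in\ZZ_p$.
\end{proposition}

This is a case of a theorem in any number of variables. For an ideal $I$ of $\Lambda_n=\cO_F[[X_1,\dots,X_n]]$ and a point $x$ of the open unit polydisc in $\CC_p^n$, put
\[
|I(x)|=\max_{\phi\in I}|\phi(x)|.
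\]
Elements of $\Lambda_n$ are bounded by $1$ on the polydisc, so the maximum may be taken over any finite set of generators. It measures the distance from $x$ to $\Spf(\Lambda_n/I)$.

\begin{theorem}[{Serban \cite[Theorem 1.3]{Ser18}}]\label{thm:main}
Let $I\subset\Lambda_n$ be an ideal and $A=\Lambda_n/I$.
\begin{enumerate}
\item If infinitely many points of $\cS^n$ lie on $\Spf(A)$, then $\Spf(A)$ contains a torsion translate of a formal subtorus of positive dimension.
\item There are a finite union $\cT\subset\Spf(A)$ of torsion translates of formal subtori and an explicit constant $C_I>0$ such that $|I(x)|>C_I$ for every $x\in\cS^n$ not on $\cT$.
\end{enumerate}
\end{theorem}

Subtori of dimension zero are allowed in (2). In \cite{Ser18} the inequality is printed for each $\phi\in I$. Since $0\in I$, it has to be read as a bound on the maximum, which is what is proved there. Our constant is given in \eqref{eq:C} and Remark \ref{rem:constant}.

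The purpose of this note is a short proof of Theorem \ref{thm:main}. Single out one variable, write points as $(t,y)$, and let $J\subset\Lambda_{n-1}$ be generated by the coefficients of the elements of $I$ with respect to that variable. Trivially $|I(t,y)|\le|J(y)|$. The main observation is that
\[
|I(t,y)|\ge|\pi|\,|J(y)|
\]
whenever $t$ and $y$ are torsion and the order of $t$ is large compared with that of $y$. Indeed, $J$ is finitely generated, so only a bounded number of coefficients matter, and the value group of $F(y)$ is too coarse for the corresponding powers of $t$ to produce cancellation. By compactness, finitely many coordinate systems put all but finitely many torsion points in this position. As $J$ involves one variable fewer than $I$, the theorem follows by induction. The details are in Section \ref{sec:proof}, and Section \ref{sec:LT} treats Lubin--Tate groups.

Bounds of the kind in (2) were found for linear forms in roots of unity by Tate and Voloch \cite{TV96}. They were proved for subvarieties of semi-abelian varieties over $p$-adic fields by Scanlon \cite{Sca98, Sca99}, and for series converging on the closed polydisc by Neira \cite{Nei02}. The description of the exact zeros in $\cS^n$ goes back to Monsky \cite[Lemma 1.5 and Theorem 2.6]{Mon81}, who also studied the valuations of a power series at these points.

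\section{Manin--Mumford for the formal torus}\label{sec:Gm}

We write $v$ for the valuation of $\CC_p$ with $v(p)=1$, fix a corresponding absolute value $|\cdot|$, and let $\fm=\{z\in\CC_p:|z|<1\}$. The set of common zeros in $\fm^n$ of an ideal $I\subset\Lambda_n$ is denoted by $V(I)$.

\subsection{Rigidity results and earlier proofs}

The rigidity theorems of Chai \cite{Cha08} and Hida \cite[Section 4]{Hid14} recognize subtori, or their translates, among formal subschemes that are stable under an open subgroup of $\ZZ_p^\times$. Theorem \ref{thm:main} assumes no such stability, and Serban has given two approaches to it.

The proof in \cite{Ser18} reduces a series modulo $\pi$ and evaluates it along sequences of torsion points whose $n$ coordinates have orders on $n$ different scales. An induction on the variables confines the points where the series is small to finitely many translates of codimension one. A second induction restricts the series to each translate, over a larger coefficient ring.

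The proof in \cite{Ser20} adapts Boxall's method \cite{Box95}. It constructs the stabilizer of the subscheme as a formal subgroup, uses the Galois action to move torsion points by torsion points of a prescribed order, and inducts on the dimension of intersections of translates. This yields (1) for all $p$-divisible formal groups, a generality that we do not address. For tori, a further induction in \cite[Section 2.2]{Ser21} recovers the finite union of translates.

The proof below has one induction, over a fixed coefficient ring. It needs no reduction modulo $\pi$, Galois conjugation, stabilizers or dimension theory. Its ingredients have precedents. Lemma \ref{lem:cover} is a form of the compactness argument in \cite[Lemma 2.7 and Proposition 2.8]{Ser18}, and sets defined by comparing orders of roots of unity already occur in \cite{Mon81}. Isolating a dominant term of a one-variable series is classical in Iwasawa theory; compare \cite[Lemma 2.9]{Ser18}. Using the Noetherian property to bound Weierstrass degrees in a family is a standard device, found for instance in the work of Denef and van den Dries \cite{DvdD88}. The simplification comes from combining the last two over the varying field $F(y)$, which allows us to eliminate a variable by projection. We know \cite{Mon81} through the accounts in \cite{Ser18, LLTT14, TU24}, and our comparison with it is limited accordingly.

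\subsection{Formulation in terms of special subsets}

The group $\GL_n(\ZZ_p)$ acts on $\fm^n$ by
\[
(gx)_i=\prod_{j=1}^n(1+x_j)^{g_{ij}}-1 .
\]
This action preserves $\cS^n$. It is given by power series over $\ZZ_p$ without constant term, so $\phi\mapsto\phi\circ g$ is an automorphism of $\Lambda_n$.

\begin{definition}\label{def:special}
A \emph{special subset} of $\fm^n$ of dimension $k$ is a set $g(\fm^k\times\{\xi\})$, where $g\in\GL_n(\ZZ_p)$ and $\xi\in\cS^{n-k}$.
\end{definition}

These are the sets of $\CC_p$-points of the torsion translates of formal subtori. A series $\phi$ vanishes on $g(\fm^k\times\{\xi\})$ exactly when $(\phi\circ g)(X_1,\dots,X_k,\xi)$ is the zero series. Hence a special subset lies in $V(I)$ exactly when the corresponding translate lies in $\Spf(\Lambda_n/I)$. Note that each torsion point is special, and that if $Z\subset\fm^{n-1}$ is special then so is $g(\fm\times Z)$ for every $g\in\GL_n(\ZZ_p)$.

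\begin{theorem}\label{thm:special}
For every ideal $I\subset\Lambda_n$ there are a finite union $\cT\subset V(I)$ of special subsets and a constant $C>0$ such that $|I(x)|\ge C$ for all $x\in\cS^n\setminus\cT$.
\end{theorem}

This is Theorem \ref{thm:main}(2), with $C_I=C/2$. It also gives (1): every torsion point of $V(I)$ lies in $\cT$, so if there are infinitely many, one of the special subsets making up $\cT$ has positive dimension.

\subsection{Eliminating a variable}\label{sec:proof}

Say that $\zeta-1\in\cS$ has \emph{level} $k$ if $\zeta$ has order $p^k$. The level $\ell(x)$ of a tuple $x$ is the largest level of its coordinates, and the empty tuple has level $0$. We need two facts about roots of unity.
\begin{itemize}
\item[(a)] If $t\in\cS$ has level $k\ge1$, then $v(t)=1/(p^{k-1}(p-1))\le p^{1-k}$.
\item[(b)] The points of $\cS$ of level at most $l$ generate an extension of $F$ of degree at most $p^l$. A uniformizer $\varpi$ of this extension therefore satisfies $p^{-l}v(\pi)\le v(\varpi)\le v(\pi)$.
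\end{itemize}
For $n,m\ge1$, consider the torsion points whose first coordinate dominates the others:
\[
\cC_m=\{(t,y)\in\cS\times\cS^{n-1} : \ell(t)\ge\ell(y)+m\}.
\]

\begin{lemma}\label{lem:cover}
Let an integer $m(g)\ge1$ be given for each $g\in\GL_n(\ZZ_p)$. Then there are $g_1,\dots,g_s\in\GL_n(\ZZ_p)$ such that the sets $g_i\,\cC_{m(g_i)}$ cover all points of $\cS^n$ of level at least $M=\max_i m(g_i)$.
\end{lemma}

\begin{proof}
The open sets $U_g=\{h: g^{-1}h\equiv1 \bmod p^{m(g)}\}$ cover the compact group $\GL_n(\ZZ_p)$. Choose a finite subcover $U_{g_1},\dots,U_{g_s}$. Let $x\in\cS^n$ have level $k\ge M$, and let $t$ be a coordinate of $x$ of level $k$. Then $x_j=(1+t)^{b_j}-1$ for a vector $(b_j)\in\ZZ_p^n$ with one entry equal to $1$. Completing this column to a matrix $h\in\GL_n(\ZZ_p)$, we get $x=h(t,0,\dots,0)$.

Pick $i$ with $h\in U_{g_i}$. The first column of $g_i^{-1}h$ is congruent to $(1,0,\dots,0)$ modulo $p^{m(g_i)}$. So the first coordinate of $g_i^{-1}x=g_i^{-1}h(t,0,\dots,0)$ has level $k$, and the others have level at most $k-m(g_i)$.
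\end{proof}

Write $\Lambda_n=\Lambda_{n-1}[[T]]$, where $T$ is the first variable and $\Lambda_{n-1}$ is the power series ring in the others. Expand each $\phi\in\Lambda_n$ as $\sum_{j\ge0}\phi_jT^j$ with $\phi_j\in\Lambda_{n-1}$.

\begin{proposition}\label{prop:key}
Let $I\subset\Lambda_n$ be an ideal, and let $J\subset\Lambda_{n-1}$ be the ideal generated by all $\phi_j$ with $\phi\in I$ and $j\ge0$.
\begin{enumerate}
\item We have $|I(t,y)|\le|J(y)|$ for all $(t,y)\in\fm\times\fm^{n-1}$.
\item There is an $m\ge1$ such that $|I(t,y)|\ge|\pi|\,|J(y)|$ for all $(t,y)\in\cC_m$.
\end{enumerate}
\end{proposition}

We first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{thm:special}]
We induct on $n$. For $n=0$ there is only one point $x$. Take $\cT=\{x\}$ and $C=1$ if $I=0$, and take $\cT=\emptyset$ and $C=|I(x)|$ otherwise.

Let $n\ge1$. For each $g\in\GL_n(\ZZ_p)$, Proposition \ref{prop:key} applied to $\{\phi\circ g:\phi\in I\}$ gives an ideal $J_g\subset\Lambda_{n-1}$ and an integer $m(g)$. Take $g_1,\dots,g_s$ and $M$ from Lemma \ref{lem:cover}. The induction hypothesis gives $\cT_i$ and $C_i$ for the ideal $J_i=J_{g_i}$. Let $B$ be the finite set of points of $\cS^n$ of level less than $M$, and put
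\begin{align}
\cT&=(B\cap V(I))\cup\bigcup_{i=1}^s g_i(\fm\times\cT_i),\notag\\
C&=\min\bigl(\{|\pi|C_1,\dots,|\pi|C_s\}\cup\{|I(x)|:x\in B\setminus V(I)\}\bigr).\label{eq:C}
\end{align}
Then $C>0$, and $\cT$ is a finite union of special subsets. It lies in $V(I)$ by Proposition \ref{prop:key}(1).

Let $x\in\cS^n\setminus\cT$. If $x\in B$, then $|I(x)|\ge C$ by definition. Otherwise $x=g_i(t,y)$ for some $i$ and some $(t,y)\in\cC_{m(g_i)}$. Here $y\notin\cT_i$ because $x\notin\cT$, and therefore
\[
|I(x)|\ge|\pi|\,|J_i(y)|\ge|\pi|C_i\ge C.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Part (1) is the ultrametric inequality applied to $\phi(t,y)=\sum_j\phi_j(y)t^j$.

For (2), since $\Lambda_{n-1}$ is Noetherian, there is an $N$ such that $J$ is generated by finitely many $\phi_j$ with $\phi\in I$ and $j\le N$. Choose $m\ge1$ with $Np^{1-m}<v(\pi)$. Let $(t,y)\in\cC_m$, put $l=\ell(y)$, and let $L$ be the extension in (b), with uniformizer $\varpi$. By (a) and (b),
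\[
Nv(t)\le Np^{1-m-l}<p^{-l}v(\pi)\le v(\varpi),\qquad\text{so}\qquad |t|^N>|\varpi|\ge|\pi| .
\]

Put $r=|J(y)|$; we may assume $r>0$. By the choice of $N$, there are $\phi\in I$ and $d\le N$ with $|\phi_d(y)|=r$. Take $d$ minimal for this $\phi$. All the values $\phi_j(y)$ lie in the complete field $L$ and have absolute value at most $r$. For $j<d$ the inequality is strict, so $|\phi_j(y)|\le r|\varpi|$. Hence
\[
|\phi_j(y)t^j|\le r|\varpi|<r|t|^d\quad(j<d),\qquad\quad
|\phi_j(y)t^j|\le r|t|^{d+1}<r|t|^d\quad(j>d).
\]
The term of index $d$ thus dominates all the others, and $|\phi(t,y)|=r|t|^d\ge r|t|^N\ge r|\pi|$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{remark}\label{rem:constant}
The recursion \eqref{eq:C} leads to a closed formula. With the choices made in the proof, put $K(I)=0$ if $n=0$, and $K(I)=\max_i\,(K(J_i)+m(g_i))$ otherwise. Let
\[
c(I)=\min\{|I(x)| : x\in\cS^n\setminus V(I),\ \ell(x)\le K(I)\},
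\]
a minimum over a finite set, taken to be $1$ if the set is empty. Then Theorem \ref{thm:special} holds with the constant $|\pi|^nc(I)$.

Indeed, suppose $y\in\cS^{n-1}\setminus V(J_i)$ has level at most $K(J_i)$, and take $t$ of level $K(J_i)+m(g_i)$. The point $x=g_i(t,y)$ has level at most $K(I)$, and $0<|I(x)|\le|J_i(y)|$ by Proposition \ref{prop:key}. So $c(J_i)\ge c(I)$. Since also $M\le K(I)$, induction shows that the constant in \eqref{eq:C} is at least $|\pi|^nc(I)$.
\end{remark}

We return to the two-variable statement.

\begin{proof}[Proof of Proposition \ref{prop:two}]
As $\phi\neq0$, Theorem \ref{thm:main}(1) shows that $\phi$ vanishes on a special subset of dimension one. Such a set has an equation $(1+X)^a(1+Y)^b=\zeta$, where $\zeta\in\mu_{p^\infty}$ and one of $a,b\in\ZZ_p$ is a unit. After exchanging the variables if necessary and raising the equation to a unit power, we may assume $(a,b)=(-m,1)$.

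Put $W=(1+X)^{-m}(1+Y)-1$, so that $\cO_F[[X,Y]]=\cO_F[[X,W]]$. Each coefficient in $\phi=\sum_j\phi_j(W)X^j$ vanishes at $\zeta-1$. The minimal polynomial $P$ of $\zeta-1$ over $F$ is distinguished, so it divides every $\phi_j$ by Weierstrass division. Since $\phi$ is irreducible, it is a unit times $P(W)$. Now $\phi(0,0)=0$ forces $P(W)=W$, which is a unit times $(1+X)^m-(1+Y)$.
\end{proof}

\subsection{Geometric consequences}

For $Z\subset\fm^n$, let $\mathcal I(Z)\subset\Lambda_n$ be the ideal of series vanishing on $Z$. If $Z=g(\fm^k\times\{\xi\})$ is special, then $\mathcal I(Z)$ is the kernel of
\[
\Lambda_n\longrightarrow\cO_{F(\xi)}[[X_1,\dots,X_k]],\qquad\phi\longmapsto(\phi\circ g)(X_1,\dots,X_k,\xi),
\]
and so it is prime. We call $\Spec(\Lambda_n/\mathcal I(Z))$ a \emph{special subscheme}. It is the image in $\Spec(\Lambda_n)$ of a torsion translate of a subtorus. The usual Manin--Mumford formulation, as in \cite[Theorem 2.5]{Ser18}, follows at once.

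\begin{corollary}\label{cor:closure}
For any $\Sigma\subset\cS^n$, the irreducible components of the Zariski closure of $\Sigma$ in $\Spec(\Lambda_n)$ are special subschemes. In particular, an integral closed subscheme in which the torsion points are dense is special.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:special} to $I=\mathcal I(\Sigma)$. It gives special subsets $Z_1,\dots,Z_r$ with $\Sigma\subset Z_1\cup\dots\cup Z_r\subset V(I)$. Hence $I=\bigcap_j\mathcal I(Z_j)$, and every minimal prime over $I$ is one of the primes $\mathcal I(Z_j)$.
\end{proof}

\section{Beyond the multiplicative group}\label{sec:LT}

The proof used little about $\Gm$ apart from (a), (b) and the fact that the torsion of bounded level is cyclic over a compact ring of endomorphisms. It therefore also gives the Lubin--Tate case \cite[Theorems 3.6 and 3.7]{Ser18}.

\subsection{Powers of a Lubin--Tate group}

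Let $E\subset F$ be a finite extension of $\QQ_p$, with uniformizer $\pi_E$ and residue field of order $q$. Let $\cF$ be a Lubin--Tate formal group for $\pi_E$. We use the following standard facts from \cite{LT65}.
\begin{itemize}
\item The group law and the endomorphisms $[a]$, for $a\in\cO_E$, are power series over $\cO_E$ without constant term. They make $\fm$ an $\cO_E$-module, whose torsion submodule $\cS_\cF$ is isomorphic to $E/\cO_E$.
\item Say that $t\in\cS_\cF$ has level $k$ if its annihilator is $\pi_E^k\cO_E$. If $k\ge1$, then $E(t)/E$ is totally ramified of degree $q^{k-1}(q-1)$, and $t$ is a uniformizer of $E(t)$.
\end{itemize}
The group $\GL_n(\cO_E)$ acts on the module $\fm^n$, and on $\Lambda_n$ by substitution. The \emph{$\cF$-special subsets} are the sets $g(\fm^k\times\{\xi\})$ with $g\in\GL_n(\cO_E)$ and $\xi\in\cS_\cF^{n-k}$. They correspond to torsion translates of subgroups $\cF^k\hookrightarrow\cF^n$.

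\begin{theorem}\label{thm:LT}
For every ideal $I\subset\Lambda_n$ there are a finite union $\cT\subset V(I)$ of $\cF$-special subsets and a constant $C>0$ such that $|I(x)|\ge C$ for all $x\in\cS_\cF^n\setminus\cT$. The irreducible components of the Zariski closure of any subset of $\cS_\cF^n$ are Zariski closures of $\cF$-special subsets.
\end{theorem}

\begin{proof}
Define $\cC_m$ as before, using $\cS_\cF$. A point $t$ of level $k$ generates the finite module of points of level at most $k$. Moreover $[a](t)$ has level $k$ if $a$ is a unit, and level at most $k-m$ if $\pi_E^m$ divides $a$ and $m\le k$. So the proof of Lemma \ref{lem:cover} applies to the compact group $\GL_n(\cO_E)$, with congruences modulo $\pi_E^{m(g)}$ and with $[b](t)$ in place of $(1+t)^b-1$.

A point $t$ of level $k\ge1$ has $v(t)=v(\pi_E)/(q^{k-1}(q-1))\le q^{1-k}$. The points of level at most $l$ all lie in $F(t')$ for one point $t'$ of level $l$, and $[F(t'):F]\le q^l$. Thus (a) and (b) hold with $q$ in place of $p$, and Proposition \ref{prop:key} follows on choosing $m$ with $Nq^{1-m}<v(\pi)$.

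The proofs of Theorem \ref{thm:special}, Remark \ref{rem:constant} and Corollary \ref{cor:closure} now apply word for word.
\end{proof}

\end{document}
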